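# The Shrikhande graph is the only obstruction to Weisfeiler–Leman recognition of Cartesian products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Guo, Gavrilyuk and Ponomarenko proved that the 6-dimensional Weisfeiler–Leman algorithm determines the number of Cartesian prime factors of a connected graph. We reduce 6 to the optimal value 3, and show that the algorithm determines the factors themselves up to Weisfeiler–Leman equivalence. In dimension 2 the same holds with exactly one exception: a Shrikhande factor cannot be distinguished from two factors $K_4$. As a consequence, we determine the coherent configuration of every Cartesian product of connected graphs, with no closedness hypothesis. This answers the questions posed by those authors.

## 1. Introduction

Graphs are finite, simple and nonempty. A connected graph is *prime* if it has at least two vertices and is not a Cartesian product of two smaller graphs. By the Sabidussi–Vizing theorem [9, Theorem 6.6], every connected graph has a prime factorization $X=X_1\square\cdots\square X_n$, unique up to isomorphism and the order of the factors. The graph $K_1$ is the empty product.

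Write $X\equiv_m X'$ if the $m$-dimensional Weisfeiler–Leman algorithm $\mathrm{WL}_m$ does not distinguish $X$ from $X'$. A property is *$\mathrm{WL}_m$-invariant* if it is preserved by $\equiv_m$. Connectedness is invariant for $m\ge2$.

The coherent configuration $\mathrm{WL}(X)$ is the partition of ordered pairs of vertices computed by $\mathrm{WL}_2$. The graph $X$ is *$\mathrm{WL}_m$-closed* if $\mathrm{WL}_m$ induces the same partition of pairs. Throughout, $S$ denotes the Shrikhande graph.

### Previous results

To our knowledge, the best previous results are the following two theorems of Cai, Guo, Gavrilyuk and Ponomarenko [3].

**(I)** The property $\mathcal P_k$ of being a Cartesian product of $k$ connected prime graphs is $\mathrm{WL}_m$-invariant for $m\ge6$.

They observed that this fails for $m=2$, because $S\equiv_2K_4\square K_4$, and left $m=3,4,5$ open.

**(II)** Let $J_1,\dots,J_a$ be the index sets of the $\equiv_2$-classes of prime factors of $X$. Let $X_{J_k}$ be the product of the factors indexed by $J_k$. If $X$ is $\mathrm{WL}_6$-closed, or more generally if $\mathrm{WL}(X)$ is 2-closed, then

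$$\mathrm{WL}(X)=\mathrm{WL}(X_{J_1})\otimes\cdots\otimes \mathrm{WL}(X_{J_a}),\tag{1}$$

$$\mathrm{WL}(X_{J_k})\le \mathcal E_k:=\{\mathrm{WL}(X_j)\}_{j\in J_k}\uparrow \mathrm{Sym}(J_k).\tag{2}$$

The exponentiation $\mathcal E_k$ is recalled in Section 2. They asked

- (a) whether $\mathrm{WL}_6$-closedness can be replaced by $\mathrm{WL}_m$-closedness for some $m<6$;
- (b) whether (2) is always an equality.

These questions were motivated by the study of coherent closures of sum-rank metric graphs by Abiad, Gavrilyuk, Khramova and Ponomarenko [1].

### New results

For a connected graph $X$, let $X^\flat$ be obtained by replacing each prime factor isomorphic to $S$ by $K_4\square K_4$.

**Theorem A.** *Let $X$ and $X'$ be connected graphs.*

1. *For $m\ge3$, we have $X\equiv_mX'$ if and only if their prime factors can be matched bijectively so that matched factors are $\equiv_m$-equivalent.*
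2. *We have $X\equiv_2X'$ if and only if the prime factors of $X^\flat$ and $X'^\flat$ can be matched bijectively so that matched factors are $\equiv_2$-equivalent.*

*In particular, for every $k\ge1$, the property $\mathcal P_k$ is $\mathrm{WL}_m$-invariant if and only if $m\ge3$. Moreover, $S$ is the only connected prime graph that is $\equiv_2$-equivalent to a non-prime graph.*

We also determine the entire stable colouring of a product. Let $\operatorname{tp}_m(X,\bar u)$ denote the $\mathrm{WL}_m$-type of a tuple $\bar u$ of vertices (see Section 2). Let $\bar u_i$ be the projection of $\bar u$ to the $i$th factor. Double braces denote multisets.

**Theorem B.** *Let $m\ge2$, and let $X=X_1\square\cdots\square X_n$ and $X'=X'_1\square\cdots\square X'_{n'}$ be prime factorizations of connected graphs. If $m=2$, assume that no factor is isomorphic to $S$. Then, for tuples $\bar u,\bar u'$ of the same length $\ell$, where $0\le\ell\le m$,*

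$$\operatorname{tp}_m(X,\bar u)=\operatorname{tp}_m(X',\bar u')\iff \{\!\{\operatorname{tp}_m(X_i,\bar u_i)\}\!\}_{i\le n}=\{\!\{\operatorname{tp}_m(X'_i,\bar u'_i)\}\!\}_{i\le n'}.$$

**Theorem C.** *Let $X$ be any connected graph. Suppose that exactly $s$ of its prime factors are isomorphic to $S$ and exactly $t$ to $K_4$. Let $\mathcal D$ be the partition by distance of the pairs of vertices of $D=S^{\square s}\square K_4^{\square t}$.*

1. *We have $\mathrm{WL}(X)=\mathcal D\otimes\bigotimes_k\mathcal E_k$, where $k$ runs over the classes other than those of $S$ and $K_4$.*
2. *Equation (1) holds if and only if $st=0$. Inclusion (2) is an equality, except when $J_k$ is the class of $S$ and $s\ge2$, in which case it is strict.*
3. *If $X$ is $\mathrm{WL}_3$-closed, then (1) holds and (2) is an equality for every $k$.*

Thus in question (a) the least admissible $m$ is 3: every graph is $\mathrm{WL}_2$-closed, and $S\square K_4$ violates (1). Question (b) has a positive answer for $\mathrm{WL}_3$-closed graphs, hence for $\mathrm{WL}_6$-closed ones. Without a closedness hypothesis, the only exceptions are the powers $S^{\square s}$ with $s\ge2$.

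### Method

The proof in [3] expresses the product relation on edges as a transitive closure of relations on four vertices. We work with pairs only. We add to a graph all the edges that $\mathrm{WL}_2$ can define compatibly with Cartesian products. For a prime graph, maximality and a double count force the resulting graph to be distance-regular with Hamming parameters. Egawa's classification then applies.

Doob graphs and Egawa's theorem also appear in recent work on planar graph homomorphisms [5] and on adjacency-degree algebras of products [12]. The preservation of $\equiv_m$ under products (Lemma 1) is standard. See [11] for a study of the transfer of $\equiv_m$ under graph operations.

## 2. Preliminaries

### Types

Fix $m\ge2$. For a tuple $\bar u$ of at most $m+1$ vertices, let $\operatorname{tp}_m(X,\bar u)$ be the set of formulas of $(m+1)$-variable counting logic satisfied by $\bar u$ in $X$. By [4], the stable $\mathrm{WL}_m$ colour classes are the classes of tuples of equal type. Also, $X\equiv_mX'$ exactly when the empty tuples have equal type.

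We use the characterization of types by Hella's bijective pebble game [10] in the following form. An *$m$-system* between $X$ and $X'$ is a set of pairs $(\bar u,\bar u')$ of tuples of equal length at most $m+1$, with these properties:

- **(B1)** For each pair, the correspondence between entries preserves equality and adjacency in both directions.
- **(B2)** The set is closed under *reindexing*: simultaneously deleting, permuting or repeating entries, within the length bound.
- **(B3)** For each pair of length at most $m$, there is a bijection $g:V(X)\to V(X')$ such that $((\bar u,z),(\bar u',g(z)))$ belongs to the set for all $z$.

The pairs of tuples of equal $m$-type form the largest $m$-system.

**Lemma 1.** *The $m$-type of a tuple in a Cartesian product is determined by the $m$-types of its projections.*

*Proof.* Take all pairs of tuples whose corresponding projections have equal types. Equality and adjacency in a product are determined coordinatewise, so (B1) holds. Property (B2) is clear. For (B3), take the product of the bijections for the factors. ∎

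### Coherent configurations

We recall standard facts; see [6]. The basis relations of $\mathrm{WL}(X)$ are the classes of pairs of equal 2-type. Their number is the *rank*. If $X\equiv_2X'$, the unique edge-preserving algebraic isomorphism $\mathrm{WL}(X)\to\mathrm{WL}(X')$ matches classes of equal type.

Two pairs lie in the same basis relation of a tensor product if and only if their projections do so in each factor. The exponentiation $\mathcal E_k$ of [3] merges the basis relations of $\bigotimes_{j\in J_k}\mathrm{WL}(X_j)$ under permutations of the coordinates, using the algebraic isomorphisms above. Its basis relations are therefore the fibres of the map

$$(x,y)\longmapsto\{\!\{\operatorname{tp}_2(X_j,x_j,y_j)\}\!\}_{j\in J_k}.\tag{3}$$

In distance-regular graphs with the same intersection array, two pairs have equal 2-type if and only if they are at the same distance.

### Hamming and Doob graphs

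Put $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(-1,-1)$. The Shrikhande graph is

$$S=\mathrm{Cay}(\mathbb Z_4^2,\{\pm e_1,\pm e_2,\pm e_3\}).$$

Both $S$ and $K_4\square K_4$ are strongly regular with parameters $(16,6,2,2)$. Every neighbourhood in $S$ induces a hexagon. Neighbourhoods in a nontrivial product of connected graphs are disconnected, so $S$ is prime.

**Theorem (Doob [7], Egawa [8]; see [2, §9.2]).** *Let $N\ge1$ and $q\ge2$ be integers. The distance-regular graphs with intersection numbers $b_i=(q-1)(N-i)$ and $c_i=i$ are precisely $K_q^{\square N}$ and, when $q=4$, the graphs $S^{\square s}\square K_4^{\square t}$ with $2s+t=N$.*

## 3. The Cartesian saturation

All graphs in this section are connected.

An *invariant* $f$ assigns to each graph $X$ and each pair $x,y\in V(X)$ a value $f(x,y)$ that depends only on $\operatorname{tp}_2(X,x,y)$. By (B2) and (B3), if $f$ and $g$ are invariants, then so are

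$$f(y,x),\qquad f(x,x),\qquad \{\!\{(f(x,z),g(z,y))\}\!\}_{z\in V(X)}.\tag{4}$$

By induction on $r$, so is the multiset of words

$$g(z_0,z_1)\,g(z_1,z_2)\cdots g(z_{r-1},z_r),\tag{5}$$

taken over all sequences of vertices with $z_0=x$ and $z_r=y$.

A *Cartesian relation* is a family of irreflexive relations $R_X\subseteq V(X)^2$, one for each graph $X$, whose indicator function is an invariant and which satisfies

$$R_{X\square Z}=\{((x,z),(x',z)):(x,x')\in R_X\}\cup\{((x,z),(x,z')):(z,z')\in R_Z\}$$

for all $X$ and $Z$.

Adjacency is a Cartesian relation. Arbitrary unions and converses of Cartesian relations are Cartesian. Hence there is a largest Cartesian relation, and it is symmetric. Let $\widehat X$, the *saturation* of $X$, be the graph that it defines on $V(X)$. Then $X$ is a spanning subgraph of $\widehat X$, adjacency in $\widehat X$ is an invariant, and

$$\widehat{X\square Z}=\widehat X\square\widehat Z.\tag{6}$$

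The following is the main step of the paper.

**Theorem 2.** *If $X$ is prime and $X\not\cong S$, then $\widehat X$ is complete. Also, $\widehat S=S$.*

For the rest of this section, neighbours, arcs (ordered adjacent pairs), geodesics and the distance $d$ refer to $\widehat X$. Types still refer to $X$. By (5), $d$ is an invariant.

### 3.1. Colours and geodesics

A real-valued invariant $f$ is *additive* if, in every product $X\square Z$,

$$f((x,z),(x',z'))=f(x,x')+f(z,z').$$

Let $\mathcal A$ be the vector space of additive invariants. The *colour* of an arc $(x,y)$ is the linear functional

$$\mathcal A\to\mathbb R,\qquad f\mapsto f(x,y)-f(x,x).$$

The colour is an invariant, if we give it a dummy value on non-arcs. By additivity, an arc of a product has the same colour as the arc of the factor to which it projects.

**Lemma 3.** *For every pair $(x,y)$ at distance $r$, there are colours $c_1,\dots,c_r$, not necessarily distinct, such that:*

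- **(G1)** *the multiset of colour words of the geodesics from $x$ to $y$ is $\{\!\{c_{\pi(1)}\cdots c_{\pi(r)}\}\!\}_{\pi\in\mathrm{Sym}(r)}$;*
- **(G2)** *$f(x,y)-f(x,x)=c_1(f)+\dots+c_r(f)$ for every $f\in\mathcal A$.*

*Proof.* Call a pair *good* if such colours exist, and *bad* otherwise. By (4) and (5), goodness is an invariant. Pairs at distance at most 1 are good.

Consider a pair $p=((x,z),(x',z'))$ in $X\square Z$. By (6), its geodesics are exactly the interleavings of a geodesic from $x$ to $x'$ with a geodesic from $z$ to $z'$. This has two consequences.

- If $z=z'$, then $p$ is good if and only if $(x,x')$ is good. The symmetric statement holds if $x=x'$.
- If both projections of $p$ are good, then $p$ is good. Indeed, every ordering of a disjoint union of two sets arises exactly once by ordering each set and interleaving, which gives (G1). Additivity gives (G2).

Suppose that bad pairs exist. Let $r\ge2$ be the least distance of a bad pair, taken over all graphs. Let $R_X$ be the set of bad pairs of $X$ at distance $r$.

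If a pair at distance $r$ in $X\square Z$ differs in both coordinates, then both projections have distance less than $r$, so the pair is good. Together with the first consequence above, this shows that $R$ is a Cartesian relation. By maximality, every pair in $R_X$ is adjacent in $\widehat X$. This contradicts $r\ge2$. ∎

Call an arc $(y,z)$ *outward from $x$* if $d(x,z)=d(x,y)+1$. Lemma 3 has the following consequences.

- **(C1)** If $d(x,y)=r\ge1$, then $y$ has exactly $r$ neighbours at distance $r-1$ from $x$. Indeed, there are $r!$ geodesics from $x$ to $y$, and $(r-1)!$ from $x$ to each such neighbour.
- **(C2)** If $d(u,w)=2$, then $u$ and $w$ have exactly two common neighbours $v,v'$. The arcs $(u,v)$ and $(v',w)$ have the same colour, as do $(v,w)$ and $(u,v')$.
- **(C3)** If $(y,z)$ has colour $c$ and is outward from $x$, then $f(x,z)=f(x,y)+c(f)$ for all $f\in\mathcal A$.

We use the following functions, where $c$ is a colour:

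$$\beta_c(x,y)=\#\{z:(y,z)\text{ is an arc of colour }c\text{, outward from }x\},$$

$$\varepsilon(x,y)=\#\{z:zy\in E(X),\ d(x,z)=d(x,y)-1\}.$$

They are invariants by (4). They are additive because an arc of a product changes one coordinate and distances add over coordinates.

For an arc $(x,y)$, the number $\varepsilon(x,y)-\varepsilon(x,x)$ is 1 if $xy\in E(X)$ and 0 otherwise. Thus:

- **(C4)** The colour of an arc of $\widehat X$ determines whether it is an arc of $X$.

**Lemma 4.** *If $X$ is prime, then $\widehat X$ is prime.*

*Proof.* Suppose that $\widehat X=U\square W$, with both factors nontrivial. For edges $uu'$ of $U$ and $ww'$ of $W$, (C2) shows that $((u,w),(u',w))$ and $((u,w'),(u',w'))$ have the same colour. As $W$ is connected, (C4) shows that whether $(u,w)(u',w)$ is an edge of $X$ is independent of $w$.

The same holds with the factors exchanged. So $X$ is the product of a spanning subgraph of $U$ and a spanning subgraph of $W$, a contradiction. ∎

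### 3.2. A double count

The *order* of an edge $xy$ of $\widehat X$ is 2 plus the number of common neighbours of $x$ and $y$.

**Lemma 5.** *Fix a graph $X$.*

1. *Arcs of $\widehat X$ of the same colour have the same order. The three edges of a triangle have the same order.*
2. *For each order $q$ that occurs, there is an integer $N_q$ with the following property. If a geodesic from $x$ to $y$ has exactly $j$ edges of order $q$, then exactly $(q-1)(N_q-j)$ arcs $(y,z)$ of order $q$ are outward from $x$.*

*Proof.* Let $C$ be the finite set of colours occurring in $\widehat X$. In this proof, we regard additive invariants as functions on $V(X)^2$. For $c\in C$, the value $c(f)$ depends only on this restriction of $f$, and does so linearly. Each $\beta_c$ with $c\in C$ is nonnegative. It is not identically zero, because $\beta_c(y,y)$ counts all arcs of colour $c$ leaving $y$.

*Step 1: a commutation identity.* Fix $x,y$ and $c,c'\in C$. Count the paths $y,z,w$ with colour word $cc'$ and $d(x,w)=d(x,y)+2$. By (C3), their number is

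$$\beta_c(x,y)\bigl(\beta_{c'}(x,y)+c(\beta_{c'})\bigr).$$

Every such path has $d(y,w)=2$. By (C2), the count is symmetric in $c$ and $c'$. Hence, as functions on $V(X)^2$,

$$c(\beta_{c'})\,\beta_c=c'(\beta_c)\,\beta_{c'}.\tag{7}$$

*Step 2: normalization.* We have $c(\beta_c)<0$. Otherwise, start at a vertex $x$ with $\beta_c(x,x)>0$. By (C3), we could follow outward arcs of colour $c$ indefinitely, which is impossible in a finite graph.

Put $\kappa_c=-c(\beta_c)>0$ and $\mu_c=\beta_c/\kappa_c$. Then $c(\mu_c)=-1$, and (7) becomes

$$c(\mu_{c'})\,\mu_c=c'(\mu_c)\,\mu_{c'}.$$

If $c(\mu_{c'})\ne0$, this identity gives $\mu_{c'}=\rho\mu_c$ for some $\rho>0$. Then $c(\mu_{c'})=-\rho$ and $c'(\mu_c)=-1/\rho$. Substituting gives $-\rho\mu_c=-\mu_c$, so $\rho=1$.

Let $M=\{\mu_c:c\in C\}$, regarded as a set of functions. Writing $[\,\cdot\,]$ for the indicator of a statement, we have proved

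$$c(\mu)=-[\mu=\mu_c]\qquad(c\in C,\ \mu\in M).\tag{8}$$

Every $\mu\in M$ is integer-valued. To see this, write $\mu=\mu_c$. If $\mu(x,y)>0$, there is an arc $(y,z)$ of colour $c$ outward from $x$, and $\mu(x,z)=\mu(x,y)-1$ by (C3). Since $\mu\ge0$, repeating this step must end at the value 0.

*Step 3: symmetry on arcs.* For an arc $(x,y)$ of colour $c$, write $\mu_{xy}=\mu_c$. By (8),

$$\mu(x,y)=\mu(x,x)-[\mu=\mu_{xy}]\qquad(\mu\in M).$$

For every $c\in C$ we have $\beta_c(x,y)\le\beta_c(y,y)$. The inequality is strict when $c$ is the colour of $(y,x)$, since that arc is not outward from $x$. By integrality,

$$\mu(x,y)\le\mu(y,y)-[\mu=\mu_{yx}]=\mu(y,x).$$

Exchanging $x$ and $y$ gives the reverse inequality. Therefore, for every arc $(x,y)$ and every $\mu\in M$,

$$\mu(x,x)-[\mu=\mu_{xy}]=\mu(x,y)=\mu(y,y)-[\mu=\mu_{yx}].\tag{9}$$

*Step 4: orders.* Put $\kappa(\mu)=\sum_{c:\mu_c=\mu}\kappa_c$. For any vertices $x,y$, the number of arcs $(y,z)$ that are outward from $x$ and satisfy $\mu_{yz}=\mu$ is $\kappa(\mu)\mu(x,y)$.

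Now let $(x,y)$ be an arc. By (9), the number of arcs $(y,z)$ with $\mu_{yz}=\mu$ that are *not* outward from $x$ is

$$\kappa(\mu)\bigl(\mu(y,y)-\mu(x,y)\bigr)=\kappa(\mu)\,[\mu=\mu_{yx}].$$

An arc $(y,z)$ is not outward from $x$ exactly when $z=x$ or $z$ is a common neighbour of $x$ and $y$. Hence the order of $xy$ is $\kappa(\mu_{yx})+1$, and by symmetry it is also $\kappa(\mu_{xy})+1$. Moreover, $\mu_{yz}=\mu_{yx}$ for every common neighbour $z$. This proves part 1.

Let $\nu_q$ be the sum of all $\mu\in M$ with $\kappa(\mu)=q-1$. Summing (9) over these $\mu$ gives $\nu_q(x,x)=\nu_q(y,y)$ for adjacent $x,y$. So $\nu_q(x,x)$ is an integer $N_q$ independent of $x$.

If a geodesic from $x$ to $y$ has $j$ edges of order $q$, then (C3) and (8) give $\nu_q(x,y)=N_q-j$. The number of arcs $(y,z)$ of order $q$ outward from $x$ is $(q-1)\nu_q(x,y)$. This proves part 2. ∎

The next proof ends with the usual square argument for Cartesian products; compare [9].

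**Lemma 6.** *If $\widehat X$ is prime, then all its edges have the same order.*

*Proof.* Suppose not. Call the edges of one occurring order *red* and all other edges *blue*. We have three facts, each also valid with red and blue exchanged.

(i) All geodesics from $x$ to $y$ have the same numbers of red and blue edges, and every arrangement of red and blue with these numbers occurs. This follows from (G1) and Lemma 5(1).

(ii) If $uv$ is red and $vw$ is blue, there is a vertex $v'$ with $uv'$ blue and $v'w$ red. Indeed, $d(u,w)=2$ by Lemma 5(1), and (C2) applies.

(iii) If there is an all-red geodesic from $x$ to $y$, then every blue arc leaving $y$ is outward from $x$. To see this, apply Lemma 5(2) with $j=0$ to both $(x,y)$ and $(y,y)$, for each blue order.

We claim that geodesics between vertices of the same red component are all-red. By (i) and induction along a red path, it suffices to prove the following: if there is an all-red geodesic of length $r$ from $x$ to $y$, and $yz$ is red, then there is an all-red geodesic from $x$ to $z$.

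If $d(x,z)=r+1$, extend the given geodesic. If $d(x,z)=r-1$, a geodesic to $z$ extends to a geodesic to $y$, so it is all-red by (i).

Suppose that $d(x,z)=r$ and the assertion fails. By (i), some geodesic from $x$ to $z$ ends with a blue edge $wz$, so $d(x,w)=r-1$. By (ii), $w$ has a neighbour $w'$ with $w'y$ blue. By (iii), $d(x,w')=r+1$. This is impossible, since $w$ and $w'$ are adjacent. The claim follows, and the same proof applies to blue components.

Consequently, a red component and a blue component share at most one vertex. They share at least one: join a vertex of the first to a vertex of the second by a geodesic that takes its red edges first. We may thus identify the vertices with the pairs $(B,R)$ consisting of a blue component and a red component.

Red edges change only $B$, and blue edges change only $R$. Applying (ii) along paths in $B$ shows that adjacency of $(B,R)$ and $(B',R)$ is independent of $R$. The symmetric statement holds for blue edges. So $\widehat X$ is a Cartesian product. Both factors are nontrivial because both kinds of edges occur, a contradiction. ∎

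### 3.3. Proof of Theorem 2

Let $X$ be prime. By Lemmas 4 and 6, $\widehat X$ is prime and all its edges have the same order $q$. By (C1) and Lemma 5(2), it is distance-regular with intersection numbers $c_i=i$ and $b_i=(q-1)(N_q-i)$. By Egawa's theorem and primality, $\widehat X$ is $K_q$ or $S$.

Suppose that $\widehat X=S$. For $i\ne j$, the vertices $x$ and $x+e_i-e_j$ are at distance 2, with common neighbours $x+e_i$ and $x-e_j$. By (C2), the arcs

$$(x,\ x+e_i)\quad\text{and}\quad(x-e_j,\ x-e_j+e_i)$$

have the same colour. The two elements $e_j$ with $j\ne i$ generate $\mathbb Z_4^2$, so the colour of $(x,x+e_i)$ is independent of $x$. By (C4),

$$X=\mathrm{Cay}(\mathbb Z_4^2,\{\pm e_i:i\in I\})\quad\text{for some }I\subseteq\{1,2,3\}.$$

Connectedness gives $|I|\ge2$. If $|I|=2$, then $X\cong C_4\square C_4$, which is not prime. Hence $X=S$.

Finally, (6) gives $\widehat{K_4\square K_4}=K_4\square K_4$. Distinct nonadjacent vertices of $S$ have the same 2-type as distinct nonadjacent vertices of $K_4\square K_4$. Since adjacency in the saturation is an invariant, $\widehat S=S$. ∎

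## 4. Proof of Theorem B

The implication from right to left is Lemma 1. We prove the converse.

Keep the hypotheses of Theorem B. Write $\bar u\equiv\bar u'$ when $\operatorname{tp}_m(X,\bar u)=\operatorname{tp}_m(X',\bar u')$.

A *layer in direction $i$* is a set obtained by fixing all coordinates except the $i$th. It induces a copy of the $i$th factor. Let $h(x,y)$ be the number of coordinates in which $x$ and $y$ differ. If $a\ne b$ lie in a layer $\Lambda$, then

$$\Lambda=\{z:h(z,a)\le1\text{ and }h(z,b)\le1\}.\tag{10}$$

**Lemma 7.** *If $(x,y)\equiv(x',y')$, then $h(x,y)=h(x',y')$.*

*Proof.* The case $h(x,y)=0$ is (B1). Suppose that $h(x,y)=1$. If $x,y$ are adjacent in $\widehat X$, then $x',y'$ are adjacent in $\widehat{X'}$, and $h(x',y')=1$ by (6).

Otherwise, Theorem 2 shows that $x,y$ are nonadjacent vertices of a Shrikhande layer. In particular, $m\ge3$. They have a common neighbour $u$ in that layer. Since $S$ is locally a hexagon, there is a path $x=z_0,\dots,z_r=y$ of $X$ in the neighbourhood of $u$.

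Put $z'_0=x'$, and choose $u'$ with $(u,y,z_0)\equiv(u',y',z'_0)$. As $m\ge3$, (B2) and (B3) successively give vertices $z'_{j+1}$ with

$$(u,y,z_j,z_{j+1})\equiv(u',y',z'_j,z'_{j+1}).$$

Then $z'_r=y'$, and each $u'z'_jz'_{j+1}$ is a triangle of $X'$. Every triangle lies in a layer, and consecutive triangles share an edge. So they all lie in one layer, and $h(x',y')=1$.

Now let $h(x,y)=r\ge2$. Choose $z$ with $h(x,z)=r-1$ and $h(z,y)=1$. By (B2), (B3) and induction on $r$, we get $h(x',y')\le r$. Exchanging the roles of $X$ and $X'$ gives equality. ∎

**Lemma 8.** *Let $\bar w\equiv\bar w'$ be nonconstant tuples contained in layers $\Lambda$ and $\Lambda'$, in directions $i$ and $i'$ respectively. Then $\operatorname{tp}_m(X_i,\bar w_i)=\operatorname{tp}_m(X'_{i'},\bar w'_{i'})$.*

*Proof.* Let $\Sigma_0$ be the set of all pairs of equivalent nonconstant tuples in $\Lambda$ and $\Lambda'$ of length at most $m+1$. Let $\Sigma$ be its closure under reindexing. It suffices to show that $\Sigma$ is an $m$-system between the graphs induced on $\Lambda$ and $\Lambda'$. Properties (B1) and (B2) are clear.

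Let $(\bar v,\bar v')\in\Sigma$ have length at most $m$. If $\bar v$ is nonconstant, take a bijection $g$ given by (B3) for $\bar v\equiv\bar v'$. By Lemma 7 and (10), $g(\Lambda)=\Lambda'$. For $z\in\Lambda$, the pair extended by $z$ and $g(z)$ lies in $\Sigma_0$.

If $\bar v$ is constant or empty, then $(\bar v,\bar v')$ is a reindexing of some $((a,b),(a',b'))\in\Sigma_0$. Since $m\ge2$, the previous case supplies a bijection for this latter pair. By reindexing, the same bijection works for $(\bar v,\bar v')$. ∎

Now suppose that $\bar u\equiv\bar u'$ have length $\ell\le m$.

**Case $\ell=1$.** Write $\bar u=(u)$ and $\bar u'=(u')$, and take $g$ from (B3). By Lemma 7, $g$ restricts to a bijection

$$\{z:h(u,z)=1\}\to\{z':h(u',z')=1\}.$$

Label a vertex $z$ of the first set by $\operatorname{tp}_m(X_i,u_i)$, where $i$ is the coordinate in which $z$ differs from $u$. Label the second set in the same way. By Lemma 8, $g$ preserves labels.

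A vertex type $\tau$ of a prime graph determines the number $v_\tau\ge2$ of vertices of that graph. Each coordinate of type $\tau$ contributes exactly $v_\tau-1$ vertices with label $\tau$. So $\tau$ has the same multiplicity for $u$ and $u'$.

**Case $\ell=0$.** By (B3) there are vertices $u\equiv u'$. Apply the previous case and forget the vertices.

**Case $2\le\ell\le m$.** Write $\bar u=(u^1,\dots,u^\ell)$. Call a coordinate $i$ *active* if $\bar u_i$ is nonconstant. For active $i$, let $j(i)$ be the least $j$ with $u^j_i\ne u^1_i$. Let $z(i)$ be obtained from $u^1$ by changing its $i$th coordinate to $u^{j(i)}_i$. Define $j'(i')$ and $z'(i')$ in the same way for $\bar u'$.

If $z$ differs from $u^1$ exactly in coordinate $i$, then for every vertex $w$,

$$h(z,w)-h(u^1,w)=\begin{cases}1&\text{if }w_i=u^1_i,\\-1&\text{if }w_i=z_i,\\0&\text{otherwise.}\end{cases}$$

Hence the vertices $z(i)$ with $j(i)=j$ are exactly the vertices $z$ satisfying

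$$h(z,u^p)=h(u^1,u^p)+1\quad(1\le p<j),\qquad h(z,u^j)=h(u^1,u^j)-1.$$

By Lemma 7, a bijection from (B3) for $\bar u\equiv\bar u'$ preserves these conditions. We obtain a bijection $i\mapsto i'$ between the active coordinates such that $j(i)=j'(i')$ and $(\bar u,z(i))\equiv(\bar u',z'(i'))$.

Fix an active $i$. Let $\Lambda$ be the layer through $u^1$ in direction $i$, and $\Lambda'$ the layer through $u'^1$ in direction $i'$. Replace entry number $j(i)$ of the two tuples by $z(i)$ and $z'(i')$ respectively. The resulting $\ell$-tuples $\bar v\equiv\bar v'$ have two distinct entries in $\Lambda$ and $\Lambda'$ respectively. They also satisfy $\bar v_i=\bar u_i$ and $\bar v'_{i'}=\bar u'_{i'}$.

Consider any other position $p$. By Lemma 7 and (10), a bijection from (B3) for $\bar v\equiv\bar v'$ maps $\Lambda$ onto $\Lambda'$. It also maps the unique vertex of $\Lambda$ that is $h$-closest to $v^p$ to the unique vertex of $\Lambda'$ that is $h$-closest to $v'^p$. Replace $v^p$ and $v'^p$ by these vertices. This preserves equivalence and does not change $\bar v_i$ or $\bar v'_{i'}$.

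After doing this for each remaining position in turn, the tuples lie in $\Lambda$ and $\Lambda'$. Lemma 8 gives

$$\operatorname{tp}_m(X_i,\bar u_i)=\operatorname{tp}_m(X'_{i'},\bar u'_{i'}).$$

In particular, the vertices $u^1_i$ and $u'^1_{i'}$ have equal types. Remove these matched types from the equal multisets given by the case $\ell=1$ for $u^1\equiv u'^1$. The inactive coordinates can then be matched with equal vertex types. The type of a constant tuple is determined by the type of its entry, so this completes the proof. ∎

## 5. Proofs of Theorems A and C

**Proof of Theorem A.** Part 1 is Theorem B with $\ell=0$. By Lemma 1, $X\equiv_2X^\flat$ and $X'\equiv_2X'^\flat$. Neither $X^\flat$ nor $X'^\flat$ has a Shrikhande factor, so part 2 also follows from Theorem B.

Part 1 shows that $\mathcal P_k$ is $\mathrm{WL}_m$-invariant for $m\ge3$. It is not invariant for $m\le2$, because

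$$S\square K_2^{\square(k-1)}\equiv_2K_4\square K_4\square K_2^{\square(k-1)},$$

and these graphs have $k$ and $k+1$ prime factors.

Finally, let $X\not\cong S$ be prime and let $X'\equiv_2X$. By part 2, $X'^\flat$ is prime, and hence so is $X'$. ∎

It follows that a prime graph $\equiv_2$-equivalent to $S$ is isomorphic to $S$. The same is clearly true of $K_4$.

**Proof of Theorem C.** *Part 1.* Given a pair $(x,y)$ in $X$, choose a pair $(x^\flat,y^\flat)$ in $X^\flat$ as follows. Replace its projection to each Shrikhande factor by a pair at the same distance in $K_4\square K_4$, and keep the other projections. By Lemma 1, the two pairs have the same 2-type.

Let $\sigma(x,y)$ be the multiset of 2-types of the projections of $(x^\flat,y^\flat)$ to the prime factors of $X^\flat$. By Theorem B, the basis relations of $\mathrm{WL}(X)$ are the fibres of $\sigma$.

Types occurring in $\equiv_2$-inequivalent graphs are different. So $\sigma(x,y)$ splits uniquely into parts, one for each class of prime factors of $X^\flat$. For a class other than that of $K_4$, this part is the multiset (3). For the class of $K_4$, it records exactly the number of $K_4$-coordinates in which $x^\flat$ and $y^\flat$ differ. That number is the distance between the projections of $x$ and $y$ to $D$. This proves part 1.

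*Part 2.* Apply part 1 to each $X_{J_k}$. It gives equality in (2) for every class except possibly that of $S$; for the class of $K_4$, both sides are the distance partition.

For the class of $S$, the left side of (2) is the distance partition, of rank $2s+1$. The right side refines it and has rank $\binom{s+2}{2}$. These ranks differ exactly when $s\ge2$.

By part 1, equation (1) holds exactly when $\mathcal D$ equals its refinement $\mathrm{WL}(S^{\square s})\otimes\mathrm{WL}(K_4^{\square t})$. The ranks of these partitions are $2s+t+1$ and $(2s+1)(t+1)$. They agree exactly when $st=0$.

*Part 3.* Suppose that (1) fails or (2) is strict. By part 2, $s\ge1$ and $s+t\ge2$. Fix a vertex $x$. Obtain $y$ from $x$ by moving distance 2 in one Shrikhande coordinate. Obtain $z$ from $x$ by moving along one edge in each of two coordinates of $D$.

By part 1, $(x,y)$ and $(x,z)$ have the same 2-type. But $h(x,y)=1$ and $h(x,z)=2$, so their 3-types differ by Lemma 7. Thus $X$ is not $\mathrm{WL}_3$-closed. ∎

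## 6. Further consequences

**Corollary 9.** *For connected graphs $X$ and $Z$, we have $\mathrm{WL}(X\square Z)=\mathrm{WL}(X)\otimes\mathrm{WL}(Z)$ if and only if no prime factor of $X^\flat$ is $\equiv_2$-equivalent to a prime factor of $Z^\flat$.*

*Proof.* The multiset $\sigma$ of a pair in $X\square Z$ is the sum of the multisets $\sigma$ of its two projections. So equality holds exactly when this sum determines the two summands. This is the case if there are no equivalent factors.

Conversely, suppose that $P$ and $Q$ are equivalent prime factors of $X^\flat$ and $Z^\flat$. Since $X$ and $X^\flat$ realize the same values of $\sigma$, as do $Z$ and $Z^\flat$, we may assume that $X=X^\flat$ and $Z=Z^\flat$. Choose arcs of $P$ and $Q$ with equal 2-type, and lift them to arcs $(x,x')$ of $X$ and $(z,z')$ of $Z$. Then

$$\sigma(x,x')+\sigma(z,z)=\sigma(x,x)+\sigma(z,z'),$$

although $\sigma(x,x')\ne\sigma(x,x)$. ∎

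Say that $\mathrm{WL}_m$ *identifies* $X$ if every graph $\equiv_m$-equivalent to $X$ is isomorphic to $X$.

**Corollary 10.** *For $m\ge3$, $\mathrm{WL}_m$ identifies a connected graph if and only if it identifies each prime factor. The algorithm $\mathrm{WL}_2$ identifies a connected graph if and only if it identifies each prime factor and at most one prime factor is $K_4$.*

*Proof.* Replacing a factor by an equivalent nonisomorphic graph gives an equivalent product, by Lemma 1. By unique factorization, the two products are not isomorphic. For $m=2$, this also applies to replacing $K_4\square K_4$ by $S$. This proves necessity.

Sufficiency for $m\ge3$ is Theorem A(1). For $m=2$, the hypothesis excludes Shrikhande factors of the given graph $X$. If $X'\equiv_2X$, Theorem A(2) gives $X'^\flat\cong X$. Since $X$ has at most one factor $K_4$, the graph $X'$ has no Shrikhande factor. Hence $X'\cong X$. ∎

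Finally, we determine the coherent closures studied in [1]. The *sum-rank metric graph* has vertex set $\prod_i\mathbb F_q^{n_i\times m_i}$, where $1\le n_i\le m_i$. Two vertices $x,y$ are adjacent when $\sum_i\operatorname{rk}(x_i-y_i)=1$.

**Corollary 11.** *The basis relations of the coherent configuration of a sum-rank metric graph are the fibres of*

$$(x,y)\longmapsto\{\!\{(n_i,m_i,\operatorname{rk}(x_i-y_i))\}\!\}_i.$$

*In particular, this configuration is the tensor product of the bilinear forms schemes if and only if the pairs $(n_i,m_i)$ are distinct.*

*Proof.* The graph is the Cartesian product of the bilinear forms graphs on $\mathbb F_q^{n_i\times m_i}$. These are distance-regular, with distance given by rank [2, §9.5].

Such a factor is complete if $n_i=1$, and otherwise has intersection number $c_2=q(q+1)>2$. Both $S$ and every nontrivial product of connected graphs contain a pair at distance 2 with exactly two common neighbours. So each factor is prime and different from $S$.

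The diameter $n_i$ and the number of vertices $q^{n_im_i}$ determine $(n_i,m_i)$. Hence the 2-type of $(x_i,y_i)$ carries exactly the information $(n_i,m_i,\operatorname{rk}(x_i-y_i))$. Now apply Theorem B. ∎

## References

1. A. Abiad, A. L. Gavrilyuk, A. P. Khramova, I. Ponomarenko, *A linear programming bound for sum-rank metric codes*, IEEE Trans. Inform. Theory 71 (2025), 317–329.
2. A. E. Brouwer, A. M. Cohen, A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.
3. J. Cai, J. Guo, A. L. Gavrilyuk, I. Ponomarenko, *Cartesian products of graphs and their coherent configurations*, Discrete Math. 348 (2025), 114526; arXiv:2411.02689.
4. J.-Y. Cai, M. Fürer, N. Immerman, *An optimal lower bound on the number of variables for graph identification*, Combinatorica 12 (1992), 389–410.
5. J.-Y. Cai, Z. Tang, *Entrywise logarithmic matrix algebra and dichotomy of planar graph homomorphisms*, arXiv:2610.00828.
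6. G. Chen, I. Ponomarenko, *Coherent Configurations*, Central China Normal University Press, 2019.
7. M. Doob, *On graph products and association schemes*, Utilitas Math. 1 (1972), 291–302.
8. Y. Egawa, *Characterization of $H(n,q)$ by the parameters*, J. Combin. Theory Ser. A 31 (1981), 108–125.
9. R. Hammack, W. Imrich, S. Klavžar, *Handbook of Product Graphs*, 2nd ed., CRC Press, 2011.
10. L. Hella, *Logical hierarchies in PTIME*, Inform. and Comput. 129 (1996), 1–19.
11. D. Kunisky, H. Sawczuk, *Transfer of Weisfeiler-Leman equivalence under graph operations*, arXiv:2611.05366.
12. Z. Lu, *Punctured adjacency-degree algebras of Cartesian products*, arXiv:2609.06747.
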